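\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Lb}{\overline{\mathscr{L}}}
\newcommand{\Sb}{\overline{\mathscr{S}}}
\newcommand{\III}{{\sf III}_{\sf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Absolute parallelisms for General Class $\III$]{Absolute parallelisms from one vector field\\
for 5-dimensional CR manifolds in $\C^4$\\
of General Class $\III$}
\author{Claude}
\date{Autonomous unpublished manuscript}

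\begin{abstract}
Sabzevari and Merker reduced the equivalence problem for maximally minimal
generic submanifolds $M^5\subset\C^4$ to absolute parallelisms in dimensions
$7$, $6$, $5$, and characterized Beloshapka's cubic explicitly. We give a
short proof of these results. Two linear equations single out one vector
field on the bundle of nonzero $(1,0)$ vectors, and its Lie brackets produce
the parallelism. The cubic is characterized by the vanishing of five explicit
functions. The proof uses neither Cartan's algorithm, nor Tanaka's theory,
nor computer algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The nondegenerate CR manifolds of dimension at most $5$ are distributed
in~\cite{MPS-classes} among six General Classes
${\sf I}$, ${\sf II}$, $\III$, ${\sf III}_{\sf 2}$, ${\sf IV}_{\sf 1}$,
${\sf IV}_{\sf 2}$. This note is about the third one.

\subsection{The General Class $\III$ and its cubic model}
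Throughout, $M^5\subset\C^4$ is a connected real analytic generic submanifold,
so that its CR dimension is $1$. From a local generator $\cL$ of $T^{1,0}M$,
form:
\[
\cT:=i\,[\cL,\Lb],\qquad \cS:=[\cL,\cT],\qquad \Sb=[\Lb,\cT].
\]
We assume that $M$ is of Class $\III$, or {\sl maximally minimal}, which means
that $\{\cL,\Lb,\cT,\cS,\Sb\}$ is a frame for $\C\otimes TM$. In coordinates
$z$, $w_j=u_j+iv_j$, the model is Beloshapka's cubic:
\[
M_{\sf c}^5\colon\qquad
v_1=z\ov z,\qquad v_2=z^2\ov z+z\ov z^2,\qquad v_3=-i\,(z^2\ov z-z\ov z^2).
\]
By the Jacobi identity, $[\Lb,\cS]=[\cL,\Sb]$, so this field is real. Hence
five functions $P,Q,R,A,B$, with $A$ real, are defined by the following
congruences modulo $\cL,\Lb$:
\begin{equation}\label{PQRAB}
\boxed{\ [\cL,\cS]\equiv P\,\cT+Q\,\cS+R\,\Sb,\qquad
[\Lb,\cS]\equiv A\,\cT+B\,\cS+\ov B\,\Sb.\ }
\end{equation}
For the generator attached to a graph of $M$, these are the five fundamental
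functions of~\cite{SM}. Here any generator is allowed.

\subsection{Earlier work}
After the treatment of Class ${\sf II}$ by Beloshapka, Ezhov and
Schmalz~\cite{BES}, the equivalence problem for Class $\III$ was solved by
Sabzevari and Merker~\cite{SM}. They start from a structure group of dimension
$10$ and from $22$ torsion coefficients, and they perform three loops of
absorption and one prolongation, partly on a computer. Merker, Pocchiola and
Sabzevari~\cite{MPS} extracted a Cartan connection from this computation in two
loops, leaving the branchings aside. Such a connection also results from the
general theory of Tanaka~\cite{Tanaka} and Morimoto~\cite{Morimoto}, as
Kruglikov~\cite{Kruglikov} shows for all strongly regular CR manifolds of CR
dimension $1$; that deduction does not express the invariants in terms of
$P,Q,R,A,B$. Normal forms were constructed by Sabzevari~\cite{Sabzevari}.

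The field $X$ below amounts to a partial connection on $T^{1,0}M$. On
distributions with growth vector $(2,3,5)$, connections fixed by bracket
conditions were used by \v Cap and Sagerschnig~\cite{CS} in the presence of a
scale, and by Grong~\cite{Grong} in the presence of a metric. The idea of
generating a canonical frame by brackets of a few normalized fields is used
for rank $2$ distributions by Doubrov and Zelenko~\cite{DZ}. The Jacobi
identities of length six in Section~\ref{branch-R-0} also appear in~\cite{SM}.

No result of these papers is needed here. We use only the Frobenius theorem
and the following classical fact (\cite{BER}, \S1.7): {\em a real analytic CR
function on a real analytic generic submanifold is locally the restriction of
a unique holomorphic function}.

\subsection{The parallelism in dimension $7$}
Let $\pi\colon N^7\to M$ be the bundle $T^{1,0}M$ deprived of its zero section.
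We give the vector $a\,\cL|_p$ the coordinates $(p,a)$, with $a\in\C^*$. The
field $E:=a\,\partial_a$ does not depend on $\cL$. A CR diffeomorphism
$h\colon M\to M'$ induces $\widehat h:=h_*\colon N\to N'$.

\begin{Definition}
Suppose that each $M$ in some family is given a submanifold $\Sigma\subset N$
and a frame for $\C\otimes T\Sigma$ stable under conjugation. The equivalence
problem {\sl reduces} to this absolute parallelism if, for every local CR
diffeomorphism $h$, the map $\widehat h$ sends $\Sigma$ to $\Sigma'$ and frame
to frame, and if every local diffeomorphism $\Sigma\to\Sigma'$ sending frame
to frame is locally such an $\widehat h$.
\end{Definition}

The whole construction rests on one field:
\begin{equation}\label{X}
\boxed{\ X:=a\,\big(\cL+\lambda\,E+\mu\,\ov E\big),\qquad
\lambda:=\ov B-\tfrac23\,Q,\qquad \mu:=\tfrac13\,Q-\ov B.\ }
\end{equation}

\begin{Proposition}\label{seven}
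The field $X$ does not depend on $\cL$. With $Y:=i\,[X,\ov X]$ and $Z:=[X,Y]$,
the CR equivalence problem for Class $\III$ reduces to the absolute parallelism
$\{E,\ov E,X,\ov X,Y,Z,\ov Z\}$ on $N^7$. Moreover, the local CR diffeomorphisms
are exactly the restrictions of local biholomorphisms sending $M$ to $M'$.
\end{Proposition}

To state the further reductions, introduce the operators:
\[
D_{mn}:=\cL+m\lambda+n\mu,\qquad D'_{mn}:=\Lb+m\ov\mu+n\ov\lambda,
\]
and five differential polynomials in $P,Q,R,A,B$ and their conjugates:
\[
\boxed{\
\begin{aligned}
I_1&:=R,\\
I_2&:=P-2\,\cL(\ov B)+\tfrac13\,\cL(Q)-\ov B^2+\tfrac43\,\ov BQ-\tfrac19\,Q^2+BR,\\
I_3&:=A+2\,{\rm Re}\big(\tfrac23\,\cL(\ov Q)-2\,\cL(B)-\tfrac23\,BQ\big)
+3\,B\ov B+\tfrac29\,Q\ov Q,\\
I_4&:=D_{21}\big(D_{11}D_{01}\ov\lambda-3\,D_{11}D'_{10}\mu+3\,D'_{20}D_{10}\mu\big)
-D'_{30}D_{20}D_{10}\mu,\\
I_5&:=D'_{21}\big(D'_{20}D_{10}-2\,D_{11}D'_{10}\big)\lambda
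-D_{12}\big(D_{02}D'_{01}-2\,D'_{11}D_{01}\big)\ov\mu.
\end{aligned}\ }
\]
Their counterparts on $N$ are:
\[
F_1:=\frac{a^2}{\ov a}\,I_1,\quad F_2:=a^2I_2,\quad F_3:=a\ov a\,I_3,\quad
F_4:=a^3\ov a\,I_4,\quad F_5:=a^2\ov a^2I_5.
\]
We shall see that $F_1,F_2,F_3$ are CR invariants, and that $F_4,F_5$ are CR
invariants once the first three vanish identically. In particular, the two
branches below are not mixed by equivalences.

\subsection{The branch $R\equiv0$}
The first main theorem of~\cite{SM} takes the following form.

\begin{Theorem}\label{main-R-0}
Suppose that $R\equiv0$. If $I_2,\dots,I_5$ do not all vanish identically, let
$I_k$ be the first one that does not, and remove from $M$ the proper analytic
subset $\{I_k=0\}$.
\begin{itemize}
\item[{\bf (i)}] If $k=3$ or $k=5$, the biholomorphic (or CR) equivalence
problem reduces to an absolute parallelism on the $6$-dimensional manifold
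$\{|F_k|=1\}$.
\item[{\bf (ii)}] If $k=2$ or $k=4$, it reduces to the absolute parallelism
$\{\cL_*,\Lb_*,\cT_*,\cS_*,\Sb_*\}$ on $M^5$ itself, built on the generator
$\cL_*=a\,\cL$ which $F_k=1$ determines up to sign.
\item[{\bf (iii)}] If $I_2\equiv I_3\equiv I_4\equiv I_5\equiv0$, then $M$ is
locally biholomorphic to $M_{\sf c}^5$ near each of its points.
\end{itemize}
Conversely, if $M$ is of Class $\III$ and locally biholomorphic to
$M_{\sf c}^5$, then $I_1\equiv\cdots\equiv I_5\equiv0$.
\end{Theorem}

\subsection{The branch $R\not\equiv0$}
The second main theorem of~\cite{SM} is the following.

\begin{Theorem}\label{main-R-neq-0}
Suppose that $R\not\equiv0$, and remove from $M$ the proper analytic subset
$\{R=0\}$. The biholomorphic (or CR) equivalence problem then reduces to the
absolute parallelism $\{\cL_*,\Lb_*,\cT_*,\cS_*,\Sb_*\}$ on $M^5$ itself, built
on the generator $\cL_*=a\,\cL$ which $a^2R=\ov a$ determines up to a cube root
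of unity.
\end{Theorem}

In the two $5$-dimensional statements, $\Sigma=\{F_k=1\}$ is a finite covering
of $M$, and its local sheets are the possible choices of $\cL_*$. The same
finite choice of a root is made in~\cite{SM}, and Remark~\ref{roots} shows that
it cannot be avoided in general. At the removed points,
Proposition~\ref{seven} still applies.

\tableofcontents

\section{Lifts of the initial complex frame}\label{lifts}

\subsection{Lifts}
Call {\sl lift} a complex vector field $X$ on $N$ such that:
\[
\pi_*(X|_v)=v\quad(v\in N),\qquad [E,X]=X,\qquad [\ov E,X]=0.
\]
The first condition says that $X=a\,(\cL+\lambda E+\mu\ov E)$ for some functions
$\lambda,\mu$, and the other two say that $\lambda,\mu$ are constant on the
fibres. In this section, $\lambda$ and $\mu$ are {\em arbitrary} functions on
$M$. We set:
\[
Y:=i\,[X,\ov X],\qquad Z:=[X,Y],\qquad U:=[X,Z],\qquad V:=[\ov X,Z].
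\]
As on $M$, the fields $Y$ and $V$ are real. We compute modulo the subbundles:
\[
K_0:=\langle E,\ov E\rangle=\ker\pi_*,\qquad
K_1:=K_0+\langle\cL,\Lb\rangle,\qquad
K_2:=K_1+\langle\cT\rangle,
\]
which do not depend on $\cL$.

\subsection{Brackets of lengths two, three and four}
For a function $f$ on $M$, we have:
\begin{equation}\label{D}
X\big(a^m\ov a^nf\big)=a^{m+1}\ov a^n\,D_{mn}f,\qquad
\ov X\big(a^m\ov a^nf\big)=a^m\ov a^{n+1}\,D'_{mn}f.
\end{equation}
Let $\Xi=a^m\ov a^n\,(G+sE+t\ov E)$, where $G$ is a vector field and $s,t$ are
functions on $M$. By the Leibniz rule, $[X,\Xi]$ and $[\ov X,\Xi]$ have this
same shape, and modulo $K_0$:
\begin{equation}\label{rule}
\begin{aligned}
{}[X,\Xi]&\equiv a^{m+1}\ov a^n\,\big([\cL,G]+(m\lambda+n\mu)\,G-s\,\cL\big),\\
[\ov X,\Xi]&\equiv a^m\ov a^{n+1}\,\big([\Lb,G]+(m\ov\mu+n\ov\lambda)\,G-t\,\Lb\big).
\end{aligned}
\end{equation}

Take first $\Xi=\ov X=\ov a\,(\Lb+\ov\mu E+\ov\lambda\,\ov E)$. The coefficient
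of $E$ in $Y$ is $Y(\log a)=iX(\ov a\,\ov\mu)-i\ov X(a\lambda)$, so that:
\begin{equation}\label{Y}
Y=a\ov a\,\big(\cT-i\ov\mu\,\cL+i\mu\,\Lb+\nu E+\ov\nu\,\ov E\big),\qquad
\nu:=i\,\big(\cL\ov\mu-\Lb\lambda+\mu\ov\mu-\lambda\ov\mu\big).
\end{equation}
Take next $\Xi=Y$, and use $[\cL,\Lb]=-i\,\cT$:
\begin{equation}\label{Z}
Z\equiv a^2\ov a\,\big(\cS+\kappa\,\cT+g\,\cL+f\,\Lb\big)\quad\bmod K_0,
\end{equation}
where:
\[
\kappa:=\lambda+2\mu,\qquad
f:=i\,\big(\cL\mu+(\lambda+\mu)\mu\big),\qquad
g:=i\,\big(\Lb\lambda-2\,\cL\ov\mu-2\,\mu\ov\mu\big).
\]
Take lastly $\Xi=Z$, and use~\eqref{PQRAB}. Modulo $K_1$, this gives:
\begin{equation}\label{UV}
\begin{aligned}
U&\equiv a^3\ov a\,\Big((Q+3\lambda+3\mu)\,\cS+R\,\Sb
+\big(P+\cL\kappa+(2\lambda+\mu)\kappa-if\big)\,\cT\Big),\\
V&\equiv a^2\ov a^2\,\Big((B+\ov\kappa)\,\cS+(\ov B+\kappa)\,\Sb
+\big(A+\Lb\kappa+\kappa\ov\kappa+ig\big)\,\cT\Big).
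\end{aligned}
\end{equation}

Formulas~\eqref{Y} and~\eqref{Z} are triangular, whence:

\begin{Lemma}\label{frame}
For every lift $X$, the fields $E,\ov E,X,\ov X,Y,Z,\ov Z$ form a frame on $N$,
with $K_1=K_0+\langle X,\ov X\rangle$ and $K_2=K_1+\langle Y\rangle$.\qed
\end{Lemma}

\section{The absolute parallelism in dimension $7$}\label{dimension-7}

\begin{Lemma}\label{canonical}
Exactly one lift satisfies:
\begin{equation}\label{normal}
U\in K_2+\langle\ov Z\rangle,\qquad V\in K_2.
\end{equation}
It is given by~\eqref{X}, and for this lift:
\begin{equation}\label{F123}
\boxed{\ U\equiv F_1\,\ov Z+F_2\,Y,\qquad V\equiv F_3\,Y\qquad\bmod K_1.\ }
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{UV}, conditions~\eqref{normal} read:
\[
\lambda+\mu=-\tfrac13\,Q,\qquad \kappa=\lambda+2\mu=-\ov B,
\]
and the only solution is~\eqref{X}. Since~\eqref{normal} does not involve $\cL$,
the local solutions glue. Now $2\lambda+\mu=\ov B-Q$, and modulo $K_1$ we have
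$Y\equiv a\ov a\,\cT$ and $\ov Z\equiv a\ov a^2(\Sb-B\,\cT)$. Therefore~\eqref{UV}
becomes~\eqref{F123}, with:
\[
\begin{aligned}
I_2&=P-\cL\ov B+(Q-\ov B)\,\ov B+\cL\mu-\tfrac13\,Q\mu+BR,\\
I_3&=A-\Lb\,\ov B+B\ov B+2\,\cL\ov\mu-\Lb\lambda+2\,\mu\ov\mu.
\end{aligned}
\]
Inserting the values of $\lambda$ and $\mu$ gives the expressions of the
Introduction.
\end{proof}

From now on, $X$ denotes this lift. The next lemma will serve in all three
dimensions.

\begin{Lemma}\label{descent}
Let $\Sigma\subset N$ be a submanifold on which $\pi$ is a submersion. Suppose
that $\Sigma$ has a frame in which some members span $\ker(\pi|_\Sigma)_*$, and
one member $X_*$ satisfies $\pi_*(X_*|_v)=v$. Let $\Sigma'\subset N'$ have a frame
whose corresponding members have the same properties. Then every local
diffeomorphism $\Psi\colon\Sigma\to\Sigma'$ sending frame to frame is locally
$\widehat h$ for a CR diffeomorphism $h$.
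\end{Lemma}

\begin{proof}
As $\Psi$ matches the tangent spaces to the fibres, we have locally
$\pi'\circ\Psi=h\circ\pi$ for a diffeomorphism $h$. For $v\in\Sigma$, it follows
that:
\[
h_*v=h_*\pi_*(X_*|_v)=\pi'_*(X'_*|_{\Psi(v)})=\Psi(v)\in T^{1,0}M'.
\]
Since $v$ spans $T^{1,0}_{\pi(v)}M$, the map $h$ is CR, and $\Psi=\widehat h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seven}]
Let $h$ be a smooth CR diffeomorphism. Being $\C$-linear on the fibres,
$\widehat h$ preserves $E$, sends lifts to lifts, and respects~\eqref{normal}. By
uniqueness it preserves $X$, hence the whole frame. The converse is
Lemma~\ref{descent}.

Let $\xi_1,\dots,\xi_7$ be the real analytic frame formed by the real and
imaginary parts of our fields. The map $\widehat h$ is the identity in the
analytic charts $t\mapsto\exp(t_1\xi_1)\circ\cdots\circ\exp(t_7\xi_7)(v)$ centered
at $v$ and at $\widehat h(v)$. Thus $h$ is real analytic. So $h$ and $h^{-1}$ extend
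holomorphically, and by uniqueness their extensions are inverse to each other.
Conversely, a biholomorphism sending $M$ to $M'$ restricts to a CR
diffeomorphism.
\end{proof}

By~\eqref{F123}, the functions $F_1,F_2,F_3$ are structure functions of this
parallelism. They are therefore globally defined on $N$, real analytic, and
{\sl invariant}, in the sense that $F_j'\circ\widehat h=F_j$.

\begin{Remark}
When $R\equiv0$, the coefficients $W_9$ and $X_1$ of~\cite{SM} are $-i\,\ov F_2$
and $-i\,F_3$, their parameter ${\sf a}$ being $1/a$. This agreement is not used
below.
\end{Remark}

\section{Normalization of the parameter $a$}\label{normalization}

\begin{Lemma}\label{reduction}
Suppose that each $M$ in some family carries an invariant function
$F=a^m\ov a^nI$, where $m+n>0$ and $I$ is a nowhere vanishing real analytic
function on $M$.
\begin{itemize}
\item[{\bf (i)}] If $m\neq n$, the equivalence problem reduces to the frames
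$\{\cL_*,\Lb_*,\cT_*,\cS_*,\Sb_*\}$ on $M$ built on the $|m-n|$ generators
$\cL_*=a\,\cL$ that solve $F=1$.
\item[{\bf (ii)}] If $m=n$, it reduces to an absolute parallelism on the
$6$-dimensional manifold $\{|F|=1\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf (i)} The equation $F=1$ prescribes $|a|^{m+n}$ and $(m-n)\arg a$ modulo
$2\pi$. Locally it has $|m-n|$ analytic solutions $a$, which differ by
$|m-n|$-th roots of unity. So $\Sigma:=\{F=1\}$ is a covering of $M$. Each sheet
is a generator $\cL_*$ of $T^{1,0}M$, and we pull back to this sheet the frame
built on $\cL_*$.

{\bf (ii)} Here $\Sigma:=\{|F|=1\}$ is a circle bundle over $M$, and $i(E-\ov E)$
spans the tangent spaces to its fibres. We have $(E+\ov E)\log|F|=2m$, while
$X\log|F|$ is $a$ times a function on $M$. Hence:
\[
X_*:=X-\frac{X\log|F|}{2m}\,\big(E+\ov E\big)
\]
is a lift which annihilates $|F|$. Its conjugate and the brackets
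$Y_*:=i\,[X_*,\ov X_*]$, $Z_*:=[X_*,Y_*]$, $\ov Z_*$ also annihilate $|F|$. By
Lemma~\ref{frame}, the six fields $i(E-\ov E),X_*,\ov X_*,Y_*,Z_*,\ov Z_*$ form a
frame on $\Sigma$.

In both cases, $\Sigma$ and its frame are built from invariant data, so every
$\widehat h$ preserves them. The converse is Lemma~\ref{descent}.
\end{proof}

\section{The branch $R\equiv0$}\label{branch-R-0}

\subsection{The last two invariants}
When $F_1,F_2,F_3$ vanish, the Jacobi identity leaves only two coefficients in
$U$ and $V$.

\begin{Lemma}\label{Jacobi}
If $I_1\equiv I_2\equiv I_3\equiv0$, then:
\[
\boxed{\ U=i\,F_4\,\big(\ov E-2E\big),\qquad V=i\,F_5\,E-i\,\ov F_5\,\ov E.\ }
\]
In particular, $F_4$ and $F_5$ are then globally defined and invariant.
\end{Lemma}

\begin{proof}
By~\eqref{F123} and the reality of $V$, we can write:
\[
U=x_1X+x_2\ov X+e_1E+e_2\ov E,\qquad
V=x_3X+\ov x_3\ov X+e_3E+\ov e_3\ov E.
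\]
Set $W:=[Y,Z]$. The Jacobi identity gives:
\[
W=i\,[X,V]-i\,[\ov X,U],\qquad [X,W]=[Y,U],\qquad [\ov X,W]=[\ov Z,Z]+[Y,V].
\]
Adding the last relation to its conjugate removes $[\ov Z,Z]$:
\[
[\ov X,W]+[X,\ov W]=2\,[Y,V].
\]
Note also that every $\Xi=pX+q\ov X+sE+t\ov E$ satisfies, modulo $K_1$:
\[
[X,\Xi]\equiv-iq\,Y,\qquad [\ov X,\Xi]\equiv ip\,Y,\qquad
[Y,\Xi]\equiv-pZ-q\ov Z-(s+t)\,Y.
\]

Thus $W\equiv(x_1+\ov x_3)\,Y$ modulo $K_1$. The coefficients of $Z$ and $\ov Z$
in $[X,W]=[Y,U]$, and the coefficient of $\ov Z$ in
$[\ov X,W]+[X,\ov W]=2[Y,V]$, then give:
\[
x_1+\ov x_3=-x_1,\qquad 0=-x_2,\qquad x_1+\ov x_3=-2\,\ov x_3.
\]
So $x_1=x_2=x_3=0$. It follows that $W\equiv-ie_3X+ie_2\ov X$ modulo $K_0$, and
the coefficient of $Y$ in $[X,W]=[Y,U]$ gives $e_2=-(e_1+e_2)$, that is,
$e_1=-2e_2$.

It remains to compute $e_2=U(\log\ov a)$ and $e_3=V(\log a)$. As differential
operators:
\[
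\begin{aligned}
U&=i\,\big(X^3\ov X-3\,X^2\ov XX+3\,X\ov XX^2-\ov XX^3\big),\\
V&=i\,\big(\ov X^2X^2-2\,\ov XX\ov XX-X^2\ov X^2+2\,X\ov XX\ov X\big).
\end{aligned}
\]
Starting from:
\[
X\log\ov a=a\mu,\qquad \ov X\log\ov a=\ov a\ov\lambda,\qquad
X\log a=a\lambda,\qquad \ov X\log a=\ov a\,\ov\mu,
\]
and applying~\eqref{D} three times to each word, we obtain term by term the
formulas defining $I_4$ and $I_5$. Hence $e_2=iF_4$ and $e_3=iF_5$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-R-0}}
The function $F_k$ is invariant, by~\eqref{F123} if $k\leqslant3$ and by
Lemma~\ref{Jacobi} otherwise. For $k=2,3,4,5$, its exponents $(m,n)$ are $(2,0)$,
$(1,1)$, $(3,1)$, $(2,2)$. So {\bf (i)} and {\bf (ii)} follow from
Lemma~\ref{reduction}.

On a graph $v=\varphi(z,\ov z)$, with $\varphi=(\varphi_1,\varphi_2,\varphi_3)$,
the generator $\cL=\partial_z+i\,\varphi_z\cdot\partial_u$ gives:
\begin{equation}\label{rigid}
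\begin{aligned}
\cT&=2\,\varphi_{z\ov z}\cdot\partial_u,&
\cS&=2\,\varphi_{zz\ov z}\cdot\partial_u,\\
[\cL,\cS]&=2\,\varphi_{zzz\ov z}\cdot\partial_u,\qquad&
[\Lb,\cS]&=2\,\varphi_{zz\ov z\ov z}\cdot\partial_u.
\end{aligned}
\end{equation}
For the cubic, the last two brackets vanish. So $P,Q,R,A,B$ vanish on
$M_{\sf c}^5$, and so do $I_1,\dots,I_5$. By invariance, the same is true of
$I_1,\dots,I_5$ on every $M$ locally equivalent to $M_{\sf c}^5$. This is the
last assertion of the theorem.

For {\bf (iii)}, suppose that all the $I_j$ vanish, so that $U=V=0$ by
Lemma~\ref{Jacobi}. Then $Z$ commutes with $X$ and $\ov X$, hence with their
brackets $Y$ and $\ov Z$. Up to conjugation, the only nonzero brackets in the
frame are therefore:
\[
[X,\ov X]=-iY,\quad [X,Y]=Z,\quad [E,X]=X,\quad [E,Y]=Y,\quad
[E,Z]=2Z,\quad [\ov E,Z]=Z.
\]
The same holds on the bundle $N_{\sf c}$ over $M_{\sf c}^5$. Thus the two real
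frames $(\xi_j)$ and $(\xi_j^{\sf c})$ have the same constant structure
functions. On $N\times N_{\sf c}$, the fields $\xi_j+\xi_j^{\sf c}$ span an
involutive distribution that projects isomorphically to both factors. By the
Frobenius theorem, the leaf through any point is locally the graph of a
diffeomorphism sending frame to frame. By Proposition~\ref{seven}, this
diffeomorphism comes from a local biholomorphism sending $M$ to
$M_{\sf c}^5$.\qed

\section{The branch $R\not\equiv0$}\label{branch-R-neq-0}

\begin{proof}[Proof of Theorem~\ref{main-R-neq-0}]
By~\eqref{F123}, the function $F_1=a^2\ov a^{-1}R$ is invariant. Apply
Lemma~\ref{reduction}~{\bf (i)} with $(m,n)=(2,-1)$.
\end{proof}

\begin{Remark}\label{roots}
Consider near the origin the manifold:
\[
v_1=z\ov z,\qquad v_2+iv_3=z^2\ov z+z\ov z^3.
\]
By~\eqref{rigid}, it is of Class $\III$, with $R(0)=3$. It is preserved by the
linear map that multiplies $z$ by $e^{2i\pi/3}$, fixes $w_1$, and rotates
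$(w_2,w_3)$ through the angle $2\pi/3$. This map fixes the origin, and its
differential there is not the identity, so it preserves no frame on $M$. The
cube root of unity in Theorem~\ref{main-R-neq-0} is thus present in every
solution of the problem on $M^5$.
\end{Remark}

\end{document}
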